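\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Pm}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\db}{\mathrm{db}}
\newcommand{\sbl}{\mathrm{sb}}
\newcommand{\mb}{\mathrm{mb}}
\newcommand{\wconv}{\rightsquigarrow}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}

\title{Efficient estimation in the block maxima method for time series}
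\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sliding block maxima are known to give estimators that are at least as accurate as those based on disjoint block maxima. We determine the best accuracy that any estimator can achieve. For U-functionals of the block maximum distribution of a multivariate, absolutely regular time series, a convolution theorem and a local asymptotic minimax bound are proved, without any Markov or parametric assumption. The bound depends on the series only through the limiting extreme value distribution, and the sliding blocks U-statistic misses it for every non-degenerate kernel. One explicit correction of the empirical distribution function attains the bound for all kernels, and no bias condition is needed. The correction gives time series the variance that the all block maxima method has for independent data. Examples include moments, probability weighted moments, the Fr\'echet likelihood and Kendall's tau. The corrected estimator also applies to piecewise stationary data.
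\end{abstract}

\section{Introduction}

Many questions about environmental or financial risk concern the distribution of the maximum of a time series over a year or a season. The block maxima method estimates features of this distribution from the maxima of $m=\lfloor n/r\rfloor$ disjoint blocks of length $r$ in a sample of size $n$. Its modern theory lets both $r$ and $m$ tend to infinity and allows for serial dependence \cite{BS18a}.

A main finding of that theory is that disjoint blocks waste information. Using all $n-r+1$ sliding blocks leaves the asymptotic bias unchanged and lowers the asymptotic variance. This has been shown for the extremal index \cite{RSF09}, the Fr\'echet likelihood \cite{BS18b}, empirical copulas \cite{ZVB21} and probability weighted moments \cite{BZ23}. B\"ucher and Staud \cite{BSt23} proved the variance inequality for general non-degenerate U-statistics; see also \cite{BSt24}. The circular block maxima of \cite{BSt26} have the same asymptotic variance as sliding ones. Each of these results compares two particular estimators. They leave open whether sliding blocks are optimal and, if not, what is.

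For independent observations one can do better by averaging over all subsets of size $r$. This is the all block maxima method \cite{Seg01,OZ20,OSZ23}. For the Fr\'echet likelihood estimator of the extreme value index $\gamma$, it has asymptotic variance $0.393\gamma^2$, against $0.608\gamma^2$ for disjoint and $0.495\gamma^2$ for sliding blocks. For a time series, however, permuting the data breaks up the clusters of extremes and changes the target. This obstacle is pointed out in \cite{BZ23}, and the extension to dependent data is left open in \cite{OZ20}. Classical efficiency theory does not settle the matter either. For a fixed window length, the sliding average is efficient in the nonparametric Markov model \cite{GW95}. In models built from independent innovations it can be improved by U-statistics of increasing order \cite{SW04}.

The present paper solves the efficiency problem for the functionals studied in \cite{BSt23}. The main results are Theorems~\ref{thm:upper} and~\ref{thm:lower}. The first shows that an explicit estimator is asymptotically normal, with the same centring as the sliding blocks U-statistic and with a variance $\sigma_*^2$ given by the first Poisson chaos of the limit. The second shows that, at every series satisfying our conditions, $\sigma_*^2$ is a lower bound in the sense of both the convolution theorem and the local asymptotic minimax theorem. By Proposition~\ref{prop:var}, $\sigma_*^2$ is strictly below the sliding blocks variance for every non-degenerate kernel. The gain can be large: for Kendall's tau under asymptotic independence, sliding blocks have efficiency zero.

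Two constructions carry the proofs. The estimator subtracts from the empirical distribution function a weighted sum of empirical covariances between separated parts of a block. Mixing makes the true covariances negligible, so the subtraction creates no asymptotic bias, whatever the cluster structure. For the lower bound we need local alternatives to an arbitrary mixing process that are again strictly stationary and mixing. We obtain them by tilting conditional distributions, as is customary for Markov chains \cite{GW95}, on a random system of separated intervals. The known tools we rely on are Leadbetter's blocking \cite{Lea83}, Yoshihara's argument for U-statistics \cite{Yos76} and the Fock space representation of Last and Penrose \cite{LP11}.

Section~\ref{sec:est} introduces the setting and the estimator. Section~\ref{sec:main} contains the main results, and Section~\ref{sec:ex} evaluates the bound in examples. Piecewise stationary data are treated in Section~\ref{sec:pw}. Proofs are given in Section~\ref{sec:proofs}, with auxiliary results in Section~\ref{sec:aux}.

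\section{Estimators for functionals of block maxima}\label{sec:est}

Inequalities, maxima, minima and quotients of vectors are taken componentwise, and an empty maximum is $-\infty$. We observe $X_1,\dots,X_n$ and write $M_{k,i}=\max(X_i,\dots,X_{i+k-1})$. The law of the series may depend on $n$, because efficiency statements involve local alternatives.

\begin{condition}[Max-domain of attraction]\label{c:mda}
For each $n$, $(X_t)_{t\in\Z}$ is a strictly stationary sequence in $\R^d$ with law $P_n$. The block size $r=r_n$ satisfies $r\to\infty$ and $r=o(n)$. There are $a_r\in(0,\infty)^d$ and $b_r\in\R^d$ such that, with
\[
Z_k:=(M_{k,1}-b_r)/a_r,\qquad 1\le k\le r,
\]
we have $Z_r\wconv Z\sim G$, an extreme value distribution with non-degenerate margins.
\end{condition}

Note that all $Z_k$ are standardized by the constants of block size $r$. Let $\underline x$ be the vector of lower endpoints of $G$ and put $S=\{x\in\R^d:G(x)>0\}=\{x\in\R^d:x>\underline x\}$. The exponent measure $\Lambda$ on $[\underline x,\infty)\setminus\{\underline x\}$ satisfies
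\[
G(x)=\exp\big(-\Lambda\{y:y\not\le x\}\big),\qquad x\in S,
\]
and $Z$ is distributed as the maximum of the points of a Poisson process with intensity $\Lambda$ \cite[Chapter~5]{Res87}.

Given a symmetric measurable kernel $h:(\R^d)^p\to\R$, the target is
\[
\theta_r=\theta_r(h)=\int h\dd\mathcal L(M_{r,1})^{\otimes p}.
\]
Let $I^{\db}=\{1,r+1,\dots,(m-1)r+1\}$ and $I^{\sbl}=\{1,\dots,n-r+1\}$, and put $n_{\mb}=|I^{\mb}|$ for $\mb\in\{\db,\sbl\}$. The estimators of \cite{BSt23} are the U-statistics $U^{\mb}$ with kernel $h$ computed from $(M_{r,i})_{i\in I^{\mb}}$.

To define the new estimator, choose a sub-block size $s=s_n$ and let $K=\lfloor r/s\rfloor$. For the block starting at $i$ and for $j=1,\dots,K$, put
\[
B_{j,i}=M_{s,\,i+(j-1)s},\qquad A_{j,i}=\max_{1\le l\le j-2}B_{l,i},\qquad C_{j,i}=\max_{j<l\le K}B_{l,i}.
\]
Thus one whole sub-block lies between the observations entering $A_{j,i}$ and $B_{j,i}$. For a block statistic $V$, write $\hat F[V](x)=n_{\mb}^{-1}\sum_{i\in I^{\mb}}\one\{V_i\le x\}$. The \emph{corrected empirical distribution function} is
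\begin{equation}\label{eq:Fstar}
\hat F_*^{\mb}=\hat F[M_r]-\sum_{j=1}^K\Big(\hat F[A_j\vee B_j]-\hat F[A_j]\,\hat F[B_j]\Big)\hat F[C_j].
\end{equation}
The bracket is the empirical covariance of $\one\{A_j\le x\}$ and $\one\{B_j\le x\}$. It serves as a control variate.

The function $\hat F_*^{\mb}$ need not be monotone, but it is the distribution function of a finitely supported signed measure of mass one. Indeed, let $W_i=(X_i,\dots,X_{i+r-1})$. For three blocks $W,W',W''$, with primes indicating the block from which a maximum is computed, let
\begin{equation}\label{eq:mu}
\mu(W,W',W'')=\delta_{M_r}-\sum_{j=1}^K\big(\delta_{A_j\vee B_j\vee C_j''}-\delta_{A_j\vee B_j'\vee C_j''}\big).
\end{equation}
Then $\hat F_*^{\mb}$ is the average of $\mu(W_i,W_{i'},W_{i''})$ over $i,i',i''\in I^{\mb}$. We estimate $\theta_r$ by
\begin{equation}\label{eq:thetastar}
\hat\theta_*^{\mb}=\hat\theta_*^{\mb}(h)=\int h\dd(\hat F_*^{\mb})^{\otimes p}.
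\end{equation}
Equivalently, $\hat\theta_*^{\mb}$ is the V-statistic of order $3p$ in the blocks $(W_i)_{i\in I^{\mb}}$ with kernel
\begin{equation}\label{eq:H}
H_n^h(W^1,\dots,W^{3p})=\int h\dd\bigotimes_{l=1}^p\mu(W^{3l-2},W^{3l-1},W^{3l}).
\end{equation}

\section{Limit theorems and the efficiency bound}\label{sec:main}

We begin with the conditions. For probability measures, write $\|\nu-\nu'\|=\sup_A|\nu(A)-\nu'(A)|$. As usual for triangular arrays, $\beta_n(k)$ denotes the maximum over $t$ of this distance between the joint law of $(X_1,\dots,X_t)$ and $(X_{t+k},\dots,X_n)$ and the product of their laws. It is bounded by the ordinary $\beta$-mixing coefficient $\beta(k)$ of the whole sequence.

\begin{condition}[Serial dependence]\label{c:mix}
There are $\omega>0$ and positive integers $\ell=\ell_n=o(r)$ such that $m^{1+\omega}\beta_n(\ell)\to0$.
\end{condition}

If $\beta(k)=O(k^{-a})$, this holds as soon as $m^{1+\omega}r^{-a}\to0$. Under geometric mixing it holds for every $\omega$ as soon as $\log n=o(r)$.

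Next, fix a weight $w(x)=\sum_{i=1}^dw_0(x^{(i)})$, where $w_0:\R\to[1,\infty)$ is continuous, nonincreasing on $(-\infty,0]$ and nondecreasing on $[0,\infty)$.

\begin{condition}[Kernel]\label{c:ker}
The kernel $h$ is continuous $G^{\otimes p}$-almost everywhere and satisfies $|h(x_1,\dots,x_p)|\le\sum_lw(x_l)$. There are functions $f>0$ and $e$ such that, for all $a\in(0,\infty)^d$ and $b\in\R^d$,
\[
h\Big(\frac{x_1-b}a,\dots,\frac{x_p-b}a\Big)=\frac{h(x_1,\dots,x_p)}{f(a,b)}-e(a,b).
\]
\end{condition}

\begin{condition}[Integrability]\label{c:int}
There is $q>2+2/\omega$ such that $\limsup_n\E\,w(Z_{\lfloor\xi r\rfloor})^q<\infty$ for every $\xi\in(0,1]$.
\end{condition}

The location-scale property is the one used in \cite{BSt23}. Condition~\ref{c:int} is void for bounded kernels. For polynomial $w$ and a fixed series with regularly varying constants as in \cite{BSt23}, it follows from bounded moments of the standardized block maxima, which is the type of assumption made in the examples of that paper.

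\begin{condition}[Sub-block size]\label{c:sub}
We have $\ell=o(s)$, $s=o(r)$, and $K^k\beta_n(\ell)\to0$ for every $k\in\N$.
\end{condition}

This can always be arranged under Condition~\ref{c:mix}: take $K\to\infty$ with $K\le\log m$ and $K=o(r/\ell)$. Under geometric mixing, every $s$ with $\log n=o(s)$ and $s=o(r)$ is allowed.

Let $\tilde Z_1,\dots,\tilde Z_p$ be independent with law $G$, and put $h_1(z)=\E h(z,\tilde Z_2,\dots,\tilde Z_p)-\E h(\tilde Z_1,\dots,\tilde Z_p)$. For $\xi\in[0,1]$, let $(Z_{1,\xi},Z_{2,\xi})$ have distribution function $G(x)^\xi G(y)^\xi G(x\wedge y)^{1-\xi}$. The main theorem of \cite{BSt23}, stated there for $p=2$, gives $\sqrt m(U^{\mb}-\theta_r)/f(a_r,b_r)\wconv\mathcal N(0,\sigma_{\mb}^2)$ with
\[
\sigma_{\db}^2=p^2\Var h_1(Z),\qquad \sigma_{\sbl}^2=2p^2\int_0^1\Cov\big(h_1(Z_{1,\xi}),h_1(Z_{2,\xi})\big)\dd\xi .
\]
The efficiency bound turns out to be
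\begin{equation}\label{eq:sigmastar}
\sigma_*^2=\int\psi_h^2\dd\Lambda,\qquad \psi_h(y)=p\,\E\,h_1(Z\vee y).
\end{equation}
Here $\psi_h(y)$ is the mean effect of one additional cluster of extremes with maximum $y$.

\begin{proposition}\label{prop:var}
Let $h\in L^2(G^{\otimes p})$. There are $v_1,v_2,\ldots\ge0$ such that
\[
\sigma_*^2=v_1,\qquad \sigma_{\sbl}^2=\sum_{k\ge1}\frac{2v_k}{k+1},\qquad \sigma_{\db}^2=\sum_{k\ge1}v_k .
\]
If $\sigma_{\db}^2>0$, then $\sigma_*^2<\sigma_{\sbl}^2$.
\end{proposition}

The first main result is that the estimator \eqref{eq:thetastar} removes all terms with $k\ge2$.

\begin{theorem}[Attainment]\label{thm:upper}
Under Conditions~\ref{c:mda} and \ref{c:mix}--\ref{c:sub}, for $\mb\in\{\db,\sbl\}$,
\[
\frac{\sqrt m}{f(a_r,b_r)}\big(\hat\theta_*^{\mb}-\theta_r\big)\wconv\mathcal N(0,\sigma_*^2).
\]
\end{theorem}

The second main result is that the term $v_1$ cannot be reduced. Fix the law $P$ of one stationary series. For a sequence $\ell'=o(r)$, let $\mathcal Q(\ell')$ be the set of all sequences $Q=(Q_n)_n$ of laws with the following two properties. They satisfy Conditions~\ref{c:mda}, \ref{c:mix} and~\ref{c:int} with the same $r,a_r,b_r,G,w$ as $P$, with lag $\ell'$, and with some $\omega$ and $q$. Moreover, the law of $(X_1,\dots,X_n)$ under $Q_n$ is contiguous to its law under $P$. For an estimator $T_n=T_n(X_1,\dots,X_n)$, put
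\[
\mathcal E_n(T_n,Q)=\sqrt m\,\{T_n-\theta_r(Q_n)\}/f(a_r,b_r),
\]
where $\theta_r(Q_n)$ is the value of the target under $Q_n$.

\begin{theorem}[Efficiency bound]\label{thm:lower}
Suppose that $P$ and $h$ satisfy Conditions~\ref{c:mda} and \ref{c:mix}--\ref{c:int}, with the ordinary coefficient $\beta(\ell)$ in Condition~\ref{c:mix}. There is $\ell'=o(r)$ such that the following holds for $\mathcal Q=\mathcal Q(\ell')$ and every sequence of estimators $T_n$.
\begin{enumerate}
\item[(a)] If $\mathcal E_n(T_n,Q)$ converges weakly under $Q_n$ to the same law for all $Q\in\mathcal Q$, then this law is the convolution of $\mathcal N(0,\sigma_*^2)$ with some probability measure.
\item[(b)] For every bounded, continuous and nondecreasing $\rho:[0,\infty)\to[0,\infty)$,
\[
\sup_{\mathcal Q_0\subset\mathcal Q\text{ finite}}\ \liminf_{n\to\infty}\ \max_{Q\in\mathcal Q_0}\E_{Q_n}\rho\big(|\mathcal E_n(T_n,Q)|\big)\ \ge\ \int\rho(|x|)\,\mathcal N(0,\sigma_*^2)(\mathrm dx).
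\]
\end{enumerate}
Both bounds are sharp. If $\ell'=o(s)$, $s=o(r)$ and $K\le\log m$, then $\hat\theta_*^{\mb}$ has limit law $\mathcal N(0,\sigma_*^2)$ in (a) and gives equality in (b).
\end{theorem}

We record two consequences for inference. Let $\hat\varphi(W)$ be the sum over $l=1,\dots,3p$ of the averages of $H_n^h$ obtained by fixing the $l$th argument at $W$ and letting the others run through $(W_i)_{i\in I^{\mb}}$. Let $\hat\sigma^2$ be the empirical variance of $(\hat\varphi(W_i))_{i\in I^{\mb}}$.

\begin{corollary}[Studentization]\label{cor:stud}
Under the conditions of Theorem~\ref{thm:upper}, $\hat\sigma^2/f(a_r,b_r)^2\to\sigma_*^2$ in probability. If $\sigma_*>0$, then $\sqrt m(\hat\theta_*^{\mb}-\theta_r)/\hat\sigma\wconv\mathcal N(0,1)$.
\end{corollary}

\begin{corollary}[Estimating equations]\label{cor:Z}
Assume Conditions~\ref{c:mda}, \ref{c:mix}, \ref{c:int} and~\ref{c:sub}. Let $\Psi_\eta:\R^d\to\R^k$ be twice continuously differentiable in $\eta$ near $\eta_0\in\R^k$. Suppose that $\Psi_\eta$ and these derivatives are continuous in $x$ and bounded by a fixed multiple of $w$, that $\int\Psi_{\eta_0}\dd G=0$, and that $J=\int\partial_\eta\Psi_{\eta_0}\dd G$ is invertible. Then, for large $n$ and with probability tending to one, the equations
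\[
\E\Psi_\eta(Z_r)=0,\qquad \int\Psi_\eta\Big(\frac{x-b_r}{a_r}\Big)\dd\hat F_*^{\mb}(x)=0
\]
have roots $\eta_n$ and $\hat\eta_n$ converging to $\eta_0$. For such roots,
\[
\sqrt m(\hat\eta_n-\eta_n)\wconv\mathcal N\Big(0,\ J^{-1}\int\psi\psi^\top\dd\Lambda\ J^{-\top}\Big),\qquad \psi(y)=\E\Psi_{\eta_0}(Z\vee y).
\]
\end{corollary}

\begin{remark}[Recombining sub-blocks]
The obvious time series version of the all block maxima method is $\hat F[B_1]^K$. It estimates the law of the maximum of $K$ independent sub-block maxima, which is the wrong target. For instance, let $X_t=U_t\vee U_{t-1}$ with independent $U_t$ having a continuous distribution function $F$, and let $r=Ks$. The two distribution functions are then $F^{r+K}$ and $F^{r+1}$, at distance of order $1/s$. This is negligible only if $\sqrt m=o(s)$, which is impossible for $r\le n^{1/3}$. Theorem~\ref{thm:upper} has no such restriction.
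\end{remark}

\begin{remark}[Scope]
As in the main theorem of \cite{BSt23}, the target is a functional of the actual law of $M_{r,1}$, and no rate of convergence to $G$ is assumed. The bound refers to this model. It says nothing about smaller models in which a parametric tail approximation is known to be accurate at lower levels. Our assumptions differ from those of \cite{BSt23} in that we use $\beta$-mixing rather than $\alpha$-mixing at lag $\ell$, an envelope for $h$, and continuity almost everywhere with respect to $G^{\otimes p}$. All statements are asymptotic.
\end{remark}

\section{Examples}\label{sec:ex}

Throughout this section the conditions of Theorem~\ref{thm:upper} are assumed. For $d=1$, the substitution $t=-\log G(y)$ turns $\Lambda$ into Lebesgue measure on $(0,\infty)$ and $Z$ into a standard exponential variable $T$. Write $ph_1(Z)=g(T)$ and $\psi(t)=\E[g(T\wedge t)-g(T)]$.

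\begin{proposition}\label{prop:uni}
For $d=1$,
\[
\sigma_*^2=\int_0^\infty\psi(t)^2\dd t,\quad
\sigma_{\sbl}^2=\int_0^\infty\psi(t)^2\,\frac{2\{1+(t-1)e^t\}}{t^2}\dd t,\quad
\sigma_{\db}^2=\int_0^\infty\psi(t)^2e^t\dd t .
\]
\end{proposition}

All three weights equal one at $t=0$. The gain is therefore small for functionals of the far upper tail of $G$, and large for functionals that depend on its centre and lower tail. Below, $G$ is the standard generalized extreme value distribution with shape $\gamma$ when $d=1$.

\subsection{Probabilities and moments}

For $h=\one\{\cdot\le x\}$ and $\tau=-\log G(x)$ we get $\psi(t)=-e^{-\tau}\one\{t<\tau\}$ and $\sigma_*^2=\tau e^{-2\tau}$. At the median of $G$, the variances $(\sigma_{\db}^2,\sigma_{\sbl}^2,\sigma_*^2)$ are $(0.250,0.221,0.173)$.

For the mean with $\gamma=0$ they are $(\pi^2/6,\ 8\log2-4,\ 2\log2)\approx(1.645,1.545,1.386)$.

For the variance kernel $h(x,y)=(x-y)^2/2$ with $\gamma=-1$, we have $g(t)=t^2-2t$ and $\psi(t)=-2te^{-t}$. The three variances are $8$, $4$ and $1$.

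\subsection{Probability weighted moments and the Fr\'echet likelihood}

The kernel $\max(x_1,\dots,x_k)/k$ gives the probability weighted moment of order $k-1$, and $\psi(t)=\int_t^\infty e^{-ku}u^{-\gamma-1}\dd u$. Theorem~\ref{thm:upper} and the Cram\'er--Wold device give joint convergence for finitely many $k$. For $\gamma=0$, the limit covariance for kernels of orders $k$ and $l$ is
\[
\frac{(k+l)\log(k+l)-k\log k-l\log l}{kl}.
\]
By the delta method, the shape estimator of \cite{HWW85} then has asymptotic variance $0.44$, compared with $0.56$ for disjoint blocks.

Fitting a Fr\'echet distribution with extreme value index $\gamma>0$ to positive data is the same as fitting a Gumbel distribution with scale $\gamma$ to their logarithms. Corollary~\ref{cor:Z} applies to the logarithms and the Gumbel scores, with $w_0(x)=\max(1+x,e^{-ax})$ for any $a>1$. With $\gamma_E$ denoting Euler's constant, the influence function for the relative error of the scale is $g(t)=6\pi^{-2}\{(1-t)(1-\gamma_E-\log t)-1\}$. Hence $\psi(t)=-6\pi^{-2}e^{-t}(\log t+\gamma_E)$, and the estimator of $\gamma$ has asymptotic variance
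\[
\frac{3\pi^2+18\log^22}{\pi^4}\,\gamma^2\approx0.393\,\gamma^2 .
\]
This is the value found in \cite{OZ20} for independent observations. It now holds for time series, with the centring of the disjoint blocks estimator.

\subsection{Kendall's tau}

Let $d=p=2$ and $h(x,y)=\sgn(x^{(1)}-y^{(1)})\sgn(x^{(2)}-y^{(2)})$, so that $\theta_r$ is Kendall's tau of $M_{r,1}$. Suppose that $G=G_1\otimes G_2$. Then $h_1(z)=\{2G_1(z^{(1)})-1\}\{2G_2(z^{(2)})-1\}$. The measure $\Lambda$ lives on the two axes, so $Z\vee y$ differs from $Z$ in only one coordinate. The factor belonging to the other coordinate has mean zero, and thus $\psi_h=0$. Consequently
\[
\sqrt m\,(\hat\theta_*^{\mb}-\theta_r)\to0\quad\text{in probability},
\]
whereas $\sigma_{\db}^2=4/9$ and $\sigma_{\sbl}^2\approx0.255$ by \cite{BSt23}. Under asymptotic independence, the sliding blocks estimator does not even have the best rate.

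\section{Extension to piecewise stationarity}\label{sec:pw}

Seasonal data are often modelled by joining independent seasons \cite{BZ23}.

\begin{condition}[Piecewise stationary sampling]\label{c:pw}
The blocks $(W_i)_{i\in I^{\db}}$ are independent copies of the first $r$ terms of a series satisfying Conditions~\ref{c:mda}, \ref{c:mix} and~\ref{c:int}.
\end{condition}

A sliding block that straddles two seasons does not have the target distribution. For this reason, the limit theorem for $U^{\sbl}$ in \cite[Section~5]{BSt23} needs an additional condition and contains an additional bias term. Since the correction \eqref{eq:Fstar} works equally well with disjoint blocks, this problem can be avoided.

\begin{theorem}\label{thm:pw}
Under Conditions~\ref{c:pw}, \ref{c:ker} and~\ref{c:sub}, we have $\sqrt m(\hat\theta_*^{\db}-\theta_r)/f(a_r,b_r)\wconv\mathcal N(0,\sigma_*^2)$.
\end{theorem}

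\section{Proofs}\label{sec:proofs}

The measure $\mu$ has mass one and is equivariant under $x\mapsto(x-b)/a$. By Condition~\ref{c:ker} we may therefore standardize the data. In Sections~\ref{sec:proofs} and~\ref{sec:aux} we take $a_r=1$ and $b_r=0$ and omit the factor $f$. The location-scale property is not used again. All bounds are meant for large $n$.

We write $F_n$ for the law of $Z_r$ and $\beta$ for the mixing coefficient at lag $\ell$, and we fix $q'\in(2+2/\omega,q)$. Conditions~\ref{c:mix} and~\ref{c:sub} give
\begin{equation}\label{eq:rates}
m\beta^{1-2/q'}\to0,\qquad mK^k\beta\to0\quad(k\in\N).
\end{equation}
Two elementary facts are used repeatedly. First, if $k$ random elements depend on successive stretches of the series at distances at least $\ell$, then their joint law is within $(k-1)\beta$ of the product of their laws. We call this \emph{decoupling}. Second, by H\"older's inequality,
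\begin{equation}\label{eq:holder}
\int|g|\dd|\nu-\nu'|\le(2\|\nu-\nu'\|)^{1-1/a}\Big(\int|g|^a\dd(\nu+\nu')\Big)^{1/a},\qquad a>1.
\end{equation}
The \emph{core} of an interval is the interval without its first $\ell$ points. Finally, $\Phi$ is the linear span of the functions $y\mapsto\one\{y\not\le x\}$, $x\in S$. It is closed under multiplication.

\subsection{Proofs for Section~\ref{sec:main}}

\begin{proof}[Proof of Proposition~\ref{prop:var}]
By \cite[Theorem~1.1]{LP11}, square integrable functionals $F,F'$ of a Poisson process with $\sigma$-finite intensity $\lambda$ satisfy
\begin{equation}\label{eq:fock}
\Cov(F,F')=\sum_{k\ge1}\frac1{k!}\big\langle\E D^kF,\E D^kF'\big\rangle_{L^2(\lambda^k)},
\end{equation}
where $D$ is the change caused by adding one point and $D^k$ is its $k$th iterate. Take $\lambda=\mathrm dt\otimes\Lambda$ with $t\in[0,2]$, and let $Z(\xi)$ be the maximum of the points with time in $[\xi,1+\xi]$. Then $(Z(0),Z(\xi))$ is distributed as $(Z_{1,\xi},Z_{2,\xi})$. Put $g=ph_1$ and $F=g(Z(\xi))$. The function $\E D^kF$ vanishes unless all $k$ times lie in $[\xi,1+\xi]$, and then it equals
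\begin{equation}\label{eq:gk}
g_k(y_1,\dots,y_k)=\sum_{J\subset\{1,\dots,k\}}(-1)^{k-|J|}\,\E g\Big(Z\vee\max_{j\in J}y_j\Big).
\end{equation}
With $v_k=\|g_k\|_{L^2(\Lambda^k)}^2/k!$ we obtain $\Cov(g(Z(0)),g(Z(\xi)))=\sum_kv_k(1-\xi)^k$. Since $g_1=\psi_h$, the three formulas follow. In particular,
\begin{equation}\label{eq:contr}
\|\psi_h\|_{L^2(\Lambda)}\le p\,\|h\|_{L^2(G^{\otimes p})}.
\end{equation}

Suppose that $\sigma_*^2=\sigma_{\sbl}^2$, so that $g_k=0$ for all $k\ge2$. At most $d$ points of a configuration can be strictly largest in some coordinate. The Mecke formula therefore gives $\int\E[g(Z\vee y)^2\one\{y\not\le Z\}]\,\Lambda(\mathrm dy)\le d\,\E g(Z)^2$. Hence $g(Z\vee y)-g(Z)$ is square integrable for $\Lambda$-almost every $y$. Its kernels in \eqref{eq:fock} are $g_{k+1}(y,\cdot)$, so it is almost surely equal to its mean $\psi_h(y)$. It also vanishes on $\{Z\ge y\}$. The Harris inequality for Poisson processes \cite[Theorem~1.4]{LP11} gives $\Pm(Z\ge y)\ge\prod_i\Pm(Z^{(i)}\ge y^{(i)})$. This is positive for almost every $y$, because the margins of $G$ are continuous. Thus $\psi_h=0$ and $\sigma_{\db}^2=0$.
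\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For a kernel $g$, put $E_n(g)=\sqrt m\{\hat\theta_*^{\mb}(g)-\theta_r(g)\}$. For a function $\varphi$ of one block, put $\Delta_n(\varphi)=\sqrt m\,n_{\mb}^{-1}\sum_{i\in I^{\mb}}\varphi(W_i)$. Unless stated otherwise, expectations and norms of $H_n^g$ refer to independent blocks.

\medskip\noindent\textbf{Step 1: Linearization.}
Let $|g|\lesssim\sum_lw(x_l)$; the kernel $g$ may depend on $n$. By Lemma~\ref{lem:mom} and H\"older's inequality, $H_n^g$ has bounded $q'$th moments, uniformly over all joint laws of its $3p$ blocks. So Lemma~\ref{lem:V} applies.

The mean of $H_n^g$ is $\int g\dd\bar\mu^{\otimes p}$, where
\[
\bar\mu=F_n-\sum_{j=1}^K\big\{\mathcal L(A_j\vee B_j\vee C_j'')-\mathcal L(A_j\vee B_j'\vee C_j'')\big\}.
\]
The two laws in each bracket are within $\beta$ of each other, and $w^2$ has bounded integrals under both. By \eqref{eq:holder} and \eqref{eq:rates}, $\int w\dd|\bar\mu-F_n|\lesssim K\beta^{1/2}=o(m^{-1/2})$. Since $|g|\lesssim\prod_lw(x_l)$, it follows that $\E H_n^g=\theta_r(g)+o(m^{-1/2})$. Writing $\varphi_n^g$ for the projection of $H_n^g$ defined in Lemma~\ref{lem:V}, we conclude that
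\begin{equation}\label{eq:lin}
E_n(g)=\Delta_n(\varphi_n^g)+o_{L^2}(1),\qquad \|E_n(g)\|_2\lesssim\|H_n^g\|_2+o(1).
\end{equation}
The constant in the last inequality depends only on $p$.

\medskip\noindent\textbf{Step 2: Orthants.}
Let $p=1$ and $g=\one\{\cdot\le x\}$ with $x\in S$, so that $\psi_g(y)=-G(x)\one\{y\not\le x\}$. Let $\chi_j^A,\chi_j,\chi_j^C$ be the indicators of $A_j\le x$, $B_j\le x$ and $C_j\le x$. Put $\chi_0=1$ and $\pi=\E\chi_1$. Up to an additive constant, $\varphi_n^g(W)$ equals
\begin{equation}\label{eq:three}
\Big[\one\{M_r\le x\}-\sum_j\chi_j^A(\chi_j-\pi)\E\chi_j^C\Big]+\sum_j\E\chi_j^A\,\E\chi_j^C\,(\chi_j-\pi)-\sum_j\Cov(\chi_j^A,\chi_j)\chi_j^C .
\end{equation}
The last sum is $O(K\beta)$. By Lemma~\ref{lem:short}, we have $\E\sum_j|\chi_j-\pi|=O(1)$ and, uniformly in $j$,
\[
\E\chi_j^C=\pi^{K-j}+o(1),\qquad \E\chi_j^A\,\E\chi_j^C=G(x)+o(1).
\]
Hence the middle sum is $G(x)\sum_j(\chi_j-\pi)+o_{L^1}(1)$.

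It remains to consider the square bracket. Outside an event of probability at most $1-\pi$, we have the telescoping identity
\[
\one\{M_r\le x\}=\prod_{j=1}^K\chi_j=\pi^K+\sum_{j=1}^K\chi_j^A\,\chi_{j-1}(\chi_j-\pi)\pi^{K-j}.
\]
The factor $\chi_{j-1}$ can be dropped, because Lemma~\ref{lem:short} gives
\[
\E\sum_j(1-\chi_{j-1})|\chi_j-\pi|\le K\,\Pm(\chi_1=\chi_2=0)+K(1-\pi)^2\to0 .
\]
So the square bracket in \eqref{eq:three} equals the constant $\pi^K$ up to $o_{L^1}(1)$. Put $N_\phi(W)=\sum_{j=1}^K\{\phi(B_j)-\E\phi(B_j)\}$. We have shown that
\begin{equation}\label{eq:proj}
\varphi_n^g(W)-N_{\psi_g}(W)\to0
\end{equation}
in $L^1$. Both terms have bounded $q'$th moments by Lemma~\ref{lem:mom}, so \eqref{eq:proj} holds in $L^2$.

\medskip\noindent\textbf{Step 3: Step kernels.}
A \emph{step kernel} is a symmetric linear combination of products $\prod_{l=1}^p\one\{x_l\le u_l\}$ with $u_l\in S$. For one such product, $H_n$ is a product of $p$ kernels from Step 2. Its projection is the sum over $l$ of their projections, multiplied by $\prod_{l'\ne l}\bar\mu(\{x:x\le u_{l'}\})\to\prod_{l'\ne l}G(u_{l'})$. Therefore \eqref{eq:proj} holds in $L^2$ for every step kernel $g$, and $\psi_g\in\Phi$. By \eqref{eq:lin} and Lemmas~\ref{lem:V}(a) and~\ref{lem:clt},
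\begin{equation}\label{eq:step}
E_n(g)\wconv\mathcal N\big(0,\|\psi_g\|_{L^2(\Lambda)}^2\big),\qquad \|\varphi_n^g\|_2\to\|\psi_g\|_{L^2(\Lambda)}.
\end{equation}

\medskip\noindent\textbf{Step 4: General kernels.}
Consider the left-open dyadic cubes of side $2^{-k}$ whose closures lie in $S\cap[-k,k]^d$. In the closure of each cube, pick a minimizer of $w$. On a product of $p$ cubes, let $h^{(k)}$ be the value of $h$ at the chosen points, and let $h^{(k)}=0$ elsewhere. Then $h^{(k)}$ is a step kernel, $|h^{(k)}|\le\sum_lw(x_l)$, and $h^{(k)}\to h$ almost everywhere. As $\int w^q\dd G<\infty$, the convergence also holds in $L^2(G^{\otimes p})$. By \eqref{eq:contr},
\begin{equation}\label{eq:psiconv}
\psi_{h^{(k)}}\to\psi_h\quad\text{in }L^2(\Lambda).
\end{equation}

Let $g=h-h^{(k)}$ and fix $\varepsilon,\delta>0$. Apply Lemma~\ref{lem:atoms} to the $p$ independent measures $\mu_1,\dots,\mu_p$ in \eqref{eq:H}. Outside an event of probability $p\varepsilon$, their product is supported by a fixed number of random points. This number does not depend on $k$, and each point converges weakly to $G^{\otimes p}$. Since $g$ is almost everywhere continuous,
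\[
\limsup_{k\to\infty}\limsup_{n\to\infty}\Pm\Big(|H_n^g|>\delta\prod_l|\mu_l|(\R^d)\Big)\le p\varepsilon .
\]
The moment bounds of Step 1 are uniform in $k$. Therefore $\limsup_k\limsup_n\|H_n^g\|_2^2\lesssim\delta^2+\varepsilon^{1-2/q'}$, and thus
\begin{equation}\label{eq:approx}
\lim_{k\to\infty}\limsup_{n\to\infty}\big\|H_n^{h-h^{(k)}}\big\|_2=0 .
\end{equation}
The theorem follows from \eqref{eq:lin}, \eqref{eq:step}--\eqref{eq:approx} and the approximation theorem for weak convergence \cite[Theorem~4.2]{Bil68}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For each $\phi\in\Phi$ we construct a sequence $(Q_{n,\phi})_n\in\mathcal Q$ under which the intensity of cluster maxima is roughly $(1+m^{-1/2}\phi)\dd\Lambda$.

Choose integers $L=L_n\to\infty$ so slowly that, with $c=\lfloor r/L^3\rfloor$,
\[
L^5\le\log m,\qquad L^4\ell\le r,\qquad \E_P\,w(Z_c)^q\le\log m .
\]
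This is possible because, for fixed $L$, each inequality holds for large $n$. Then $c$ is a sub-block size satisfying Condition~\ref{c:sub}, so Lemma~\ref{lem:short} applies to it. Put $\ell'=2L^2c=o(r)$.

\medskip\noindent\textbf{Step 1: Cells and cuts.}
We use two independent stationary random structures on $\Z$. Cells carry the perturbation. Cuts split the time axis into finite segments on which the perturbation can be defined.

Mark the integers independently with probability $\alpha=1/(Lc)$. Call $[t,t+c)$ a \emph{cell} if, for some $i\in\{0,\dots,L^2-1\}$, the point $t-ic$ is the only mark in $[t-ic,t+c)$. Cells are disjoint, and whether $t$ starts a cell depends only on the marks in $[t-L^2c,t+c]$. Moreover,
\[
c\,\Pm(t\text{ starts a cell})=\frac1L\sum_{i=1}^{L^2}(1-\alpha)^{ic-1}\to1 .
\]
For $k\in\{r,n\}$, let $J_k$ be the number of cells within distance $\ell$ of $[1,k]$. By disjointness $J_k\le k/c+4$, so the last display implies
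\begin{equation}\label{eq:cover}
cJ_k/k\to1\quad\text{in probability}.
\end{equation}

For the cuts, take independent Bernoulli variables with success probability $1/(Ln)$, and consider the successes that are immediately preceded by $c$ failures. They form a $c$-dependent stationary renewal process. Its gaps exceed $c$, have mean between $Ln$ and $2Ln$, and are at most $2n$ with probability at most $2/L$. Replace the conditional gap distribution on $(2n,\infty)$ by a distribution with the same mean on at most two adjacent integers. Let $\mathcal S$ be the stationary renewal process with the new gap distribution, and call its points \emph{cuts}. Its gaps lie in $(c,4Ln+1]$.

The law of a stationary renewal process on an interval of length $2n$ is determined by the mean gap and by the probabilities of gaps of size at most $2n$. Neither has been changed. Hence $\mathcal S$ is $c$-dependent on every interval of length $2n$, although its gaps are bounded.

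\medskip\noindent\textbf{Step 2: The alternatives.}
A \emph{segment} runs from one cut up to the point before the next cut. A cell is \emph{active} if it lies inside a segment. For the $j$th active cell, in time order, let $Y_j$ be the maximum of the series over its core, and put
\[
\zeta_j=m^{-1/2}\phi(Y_j).
\]
Given cells and cuts, let $P_{\mathcal S}$ be the law under which the segments are independent, each with the law that it has under $P$. Its mixing coefficient at lag $\ell$ is at most $\beta$. On each segment, apply the tilt $\mathsf T$ of Lemma~\ref{lem:tilt} with the $\zeta_j$ of that segment, and keep the segments independent. Averaging over cells and cuts defines a law $Q_{n,\phi}$ on $(\R^d)^{\Z}$. The construction commutes with shifts, so $Q_{n,\phi}$ is strictly stationary.

The tilt of a product is the product of the tilts. Thus, given cells and cuts, the law on the union of the segments meeting $[-n,2n]$ is $\mathsf TP_{\mathcal S}$. This union contains $O(Ln/c)=O(L^4m)$ cells. The quantity $v$ in Lemma~\ref{lem:tilt} is therefore $O(L^4)=o(\log m)$, and all factors $e^{\kappa v}$ in that lemma are $m^{o(1)}$.

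\medskip\noindent\textbf{Step 3: Localization and mixing.}
Condition on cells and cuts. For an interval $I\subset[1,n]$, let $R_I$ be the law of $X_I=(X_t)_{t\in I}$ obtained by tilting $P_{\mathcal S}$ with only the active cells within distance $\ell$ of $I$.

Let $I<I'$ be two such intervals at distance at least $\ell'$. Arrange $X_I$, $X_{I'}$ and all $\zeta_j$ in five successive groups. The second group consists of $X_I$ and the $\zeta_j$ used in $R_I$, and the fourth is the analogue for $I'$. The other three contain the remaining $\zeta_j$ before, between and after these. The groups depend on stretches more than $\ell$ apart. Under $P_{\mathcal S}$, their joint law is thus within $4\beta$ of the product of their laws. By Lemma~\ref{lem:tilt},
\begin{equation}\label{eq:local}
\big\|\mathcal L_{Q_{n,\phi}}(X_I,X_{I'}\mid\text{cells, cuts})-R_I\otimes R_{I'}\big\|\le\delta_n,
\end{equation}
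where $\delta_n$ is deterministic and satisfies $m^{1+\omega'}\delta_n\to0$ for every $\omega'<\omega$. The same bound holds for a single interval.

The law $R_I$ depends only on the cells and cuts within distance $2c$ of $I$. By Step 1 and the choice of $\ell'$, the random measures $R_I$ and $R_{I'}$ are independent. Averaging \eqref{eq:local} shows that the law of $(X_I,X_{I'})$ is within $\delta_n$ of a product measure. Hence $\beta_n(\ell')\le3\delta_n$ under $Q_{n,\phi}$, and Condition~\ref{c:mix} holds with lag $\ell'$ and every $\omega'<\omega$.

\medskip\noindent\textbf{Step 4: Moments.}
Fix $\xi\in(0,1]$ and let $k=\lfloor\xi r\rfloor$. Let $\Omega_0$ be the event that there is no cut within distance $2c$ of $[1,r]$. Then $\Pm(\Omega_0^c)\le1/m$. On $\Omega_0$ we have $\int w(Z_k)^q\dd P_{\mathcal S}=O(1)$.

For arbitrary cuts, $[1,k]$ splits into $O(L^3)$ intervals of length at most $c$, each inside a segment and at least one of length exactly $c$. The maximum over that interval bounds $Z_k$ from below, and the maximum over each of the others is stochastically smaller than $Z_c$. By the shape of $w_0$,
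\begin{equation}\label{eq:cutmom}
\int w(Z_k)^q\dd P_{\mathcal S}\lesssim L^3\,\E_P\,w(Z_c)^q\le(\log m)^2 .
\end{equation}

Let $F_k^\phi$ be the law of $Z_k$ under $Q_{n,\phi}$, and let $\bar R_k$ be its law under the average of $R_{[1,k]}$. The tilt defining $R_{[1,k]}$ involves $O(L^3)$ cells, so its density is at most $2$. Hence $\int w^q\dd\bar R_k=O(1)$. By \eqref{eq:cutmom}, Lemma~\ref{lem:tilt} and H\"older's inequality, $\int w^{q''}\dd F_k^\phi\le m^{o(1)}$ for all $q''<q$. Now \eqref{eq:holder} and \eqref{eq:local} give
\begin{equation}\label{eq:wlocal}
\int w^a\dd|F_k^\phi-\bar R_k|\le m^{o(1)}\delta_n^{1-a/q''},\qquad 1\le a<q''<q .
\end{equation}
Thus $\int w^a\dd F_k^\phi=O(1)$ for every $a<q$. Taking $a$ close to $q$ and $\omega'$ close to $\omega$ verifies Condition~\ref{c:int}.

\medskip\noindent\textbf{Step 5: The derivative of the target.}
In this step and the next, $\Pm$ and $\E$ refer to a series with law $P$ and independent cells, with no cuts. Cores are more than $\ell$ apart. Given the cells, we therefore have
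\begin{equation}\label{eq:condmean}
\E\big|\E[\zeta_j\mid\zeta_1,\dots,\zeta_{j-1}]-\E\zeta_j\big|\lesssim m^{-1/2}\beta .
\end{equation}
Let $N=\sum_j\{\phi(Y_j)-\E\phi(Y_j)\}$, the sum being over the $J_r$ cells within distance $\ell$ of $[1,r]$. Decoupling and Lemma~\ref{lem:short} show that $\E[N^2\mid\text{cells}]$ is bounded. Expanding the product and using \eqref{eq:condmean}, the density of the tilt by these cells is $1+m^{-1/2}N$, up to an error of order $L^6/m+L^3(\beta/m)^{1/2}$ in $L^2$.

Put $\dot F_n(\cdot)=\E[N\one\{Z_r\in\cdot\}]$, so that $\int w\dd|\dot F_n|=O(1)$. Use the expansion of the density on $\Omega_0$, the bound \eqref{eq:cutmom} on $\Omega_0^c$, and \eqref{eq:wlocal} with $a=1$ and $q''=2$. This gives
\begin{equation}\label{eq:expand}
\int w\dd\big|F_r^\phi-F_n-m^{-1/2}\dot F_n\big|=o(m^{-1/2}).
\end{equation}
In particular, $Q_{n,\phi}$ satisfies Condition~\ref{c:mda}. Moreover,
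\[
\sqrt m\{\theta_r(Q_{n,\phi})-\theta_r(P)\}=p\int h\dd\big(\dot F_n\otimes F_n^{\otimes(p-1)}\big)+o(1).
\]

To find the limit, let $x\in S$. The events $\{Z_r\le x\}$ and $\{Y_j\le x\text{ for all }J_r\text{ cells}\}$ are both contained in the event that $Y_j\le x$ for all cells inside $[1,r]$. By \eqref{eq:cover}, decoupling and Lemma~\ref{lem:short}, all three have probability tending to $G(x)$. We may thus replace the first event by the second and decouple, which yields
\begin{align*}
\E[N\one\{Z_r\le x\}]&=-\E\big[J_r\,\Pm(Z_{c-\ell}\le x)^{J_r-1}\big]\Cov\big(\phi(Z_{c-\ell}),\one\{Z_{c-\ell}\not\le x\}\big)+o(1)\\
&\to-G(x)\int\phi(y)\one\{y\not\le x\}\,\Lambda(\mathrm dy).
\end{align*}
Hence $p\int g\dd(\dot F_n\otimes F_n^{\otimes(p-1)})\to\int\psi_g\phi\dd\Lambda$ for every step kernel $g$. For $g=h-h^{(k)}$, the left side is at most $p\|N\|_2\|g\|_{L^2(F_n^{\otimes p})}$ in absolute value, and the last norm converges to $\|g\|_{L^2(G^{\otimes p})}$. Together with \eqref{eq:psiconv}, this proves
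\begin{equation}\label{eq:deriv}
\sqrt m\{\theta_r(Q_{n,\phi})-\theta_r(P)\}\to\int\psi_h\phi\dd\Lambda .
\end{equation}

\medskip\noindent\textbf{Step 6: Local asymptotic normality.}
Let $\tilde Q_{n,\phi}$ be the joint law of cells and series obtained by tilting $P$ with the $J_n$ cells within distance $\ell$ of $[1,n]$, without cuts. The probability of a cut within distance $2c$ of $[1,n]$ is at most $2/L$. By \eqref{eq:local},
\begin{equation}\label{eq:tv}
\big\|\mathcal L_{Q_{n,\phi}}(X_1,\dots,X_n)-\mathcal L_{\tilde Q_{n,\phi}}(X_1,\dots,X_n)\big\|\to0 .
\end{equation}
Since $J_n\beta\lesssim mL^3\beta\to0$, the bound \eqref{eq:condmean} gives
\[
\log\frac{\mathrm d\tilde Q_{n,\phi}}{\mathrm d\tilde Q_{n,0}}=\sum_{j=1}^{J_n}\log(1+\zeta_j-\E\zeta_j)+o_{\Pm}(1),
\]
and the $Y_j$ may be decoupled. The $\zeta_j$ are uniformly $O(m^{-1/2})$, and $J_n\Var\zeta_1\to\int\phi^2\dd\Lambda$ in probability by \eqref{eq:cover} and Lemma~\ref{lem:short}. Apply Lindeberg's theorem and the law of large numbers conditionally on the cells. We obtain
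\begin{equation}\label{eq:lan}
\log\frac{\mathrm d\tilde Q_{n,\phi}}{\mathrm d\tilde Q_{n,0}}=S_n(\phi)-\frac12\int\phi^2\dd\Lambda+o_{\Pm}(1),\qquad S_n(\phi)\wconv\mathcal N\Big(0,\int\phi^2\dd\Lambda\Big),
\end{equation}
where $S_n(\phi)=\sum_j(\zeta_j-\E\zeta_j)$ is linear in $\phi$. By \eqref{eq:tv} and \eqref{eq:lan}, the required contiguity holds. Thus $(Q_{n,\phi})_n\in\mathcal Q(\ell')$.

\medskip\noindent\textbf{Step 7: Conclusion.}
Regard $\Phi$ as a subspace of $L^2(\Lambda)$, choosing one representative of each class. We use the convolution and minimax theorems in the form of \cite[Theorems~3.11.2 and~3.11.5]{VW96}. They apply to experiments satisfying \eqref{eq:lan} and to real parameters with $\sqrt m\{\kappa_n(\phi)-\kappa_n(0)\}\to\int\psi\phi\dd\Lambda$, where $\psi$ lies in the closure of $\Phi$. Their conclusions are (a) and (b) for the family indexed by $\Phi$, with variance $\int\psi^2\dd\Lambda$.

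Take $\kappa_n(\phi)=\theta_r(Q_{n,\phi})$. By \eqref{eq:deriv} and \eqref{eq:psiconv}, the hypotheses hold with $\psi=\psi_h$. Every $T_n$ is a statistic in the experiment $(\tilde Q_{n,\phi})_\phi$, and \eqref{eq:tv} transfers the conclusions to $(Q_{n,\phi})_\phi$. This proves (a) and (b). Sharpness follows by applying Theorem~\ref{thm:upper} to each $Q\in\mathcal Q$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stud}]
By \eqref{eq:step}--\eqref{eq:approx}, $\|\varphi_n^h\|_2\to\sigma_*$. An average of uniformly bounded functions of the blocks has variance $O(1/m+\beta)$. Since $\varphi_n^h$ has bounded $q'$th moments, truncation shows that the empirical variance of the $\varphi_n^h(W_i)$ tends to $\sigma_*^2$ in probability.

Next, $\hat\varphi(W_i)-3p\,\E H_n^h-\varphi_n^h(W_i)$ is the sum over $l$ of the averages of $H_n^h-\E[H_n^h\mid W^l]$ with $W^l=W_i$. Square one such average and average over $i$. This gives an average over $6p-1$ indices of terms with bounded $(q'/2)$th moments. If all indices are at least $2r$ apart, the mean of the term is $O(\beta^{1-2/q'})$ by decoupling, because it vanishes under independence. The other index tuples have proportion $O(1/m)$. Hence the empirical mean square of the difference tends to zero in probability, and the claim follows.
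\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Z}]
Let $\Gamma_n(\eta)$ be the left side of either equation. By Theorem~\ref{thm:upper} and Condition~\ref{c:int}, $\Gamma_n(\eta_0)\to0$ and $\partial_\eta\Gamma_n(\eta_0)\to J$ in probability. The second derivatives are uniformly $O_{\Pm}(1)$, since $\int w\dd|\hat F_*^{\mb}|=O_{\Pm}(1)$ by Lemma~\ref{lem:mom}. With probability tending to one, $\eta\mapsto\eta-J^{-1}\Gamma_n(\eta)$ is thus a contraction of a slowly shrinking ball around $\eta_0$. This gives the roots. Taylor's formula yields
\[
\{J+o_{\Pm}(1)\}\sqrt m(\hat\eta_n-\eta_n)=-E_n(\Psi_{\eta_n}).
\]
As $|\Psi_{\eta_n}-\Psi_{\eta_0}|\le o(1)w$, \eqref{eq:lin} allows us to replace $\eta_n$ by $\eta_0$ on the right. Theorem~\ref{thm:upper} and the Cram\'er--Wold device complete the proof.
\end{proof}

\subsection{Proofs for Sections~\ref{sec:ex} and~\ref{sec:pw}}

\begin{proof}[Proof of Proposition~\ref{prop:uni}]
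In the variable $t$, formula \eqref{eq:gk} reads $g_k=\sum_{J\ne\emptyset}(-1)^{k-|J|}\psi(\min_{j\in J}t_j)$. Pair the sets that differ only in the index of the largest $t_j$. All terms but one cancel, and $g_k=(-1)^{k-1}\psi(\max_jt_j)$. Hence $v_k=\int_0^\infty\psi(t)^2t^{k-1}\dd t/(k-1)!$. Now sum the series in Proposition~\ref{prop:var}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pw}]
For $\mb=\db$, the proof of Theorem~\ref{thm:upper} uses only the law of a single block and the bound $\beta$ on the mixing coefficient of the sample at lag $\ell$. Under Condition~\ref{c:pw}, the former is unchanged and the latter remains valid.
\end{proof}

\section{Auxiliary results}\label{sec:aux}

In Sections~\ref{ss:short} and~\ref{ss:avg}, Conditions~\ref{c:mda}, \ref{c:mix}, \ref{c:int} and~\ref{c:sub} are in force. A \emph{block} is a random element distributed as $(X_1,\dots,X_r)$.

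\subsection{Sub-block maxima}\label{ss:short}

The first lemma is a version of the blocking argument in \cite{Lea83}.

\begin{lemma}[Short blocks]\label{lem:short}
For $x\in S$, the following hold.
\begin{enumerate}
\item[(a)] $K\,\Pm(Z_\ell\not\le x)\to0$ and $K\,\Pm(Z_s\not\le x)\to-\log G(x)$. Consequently, $K\,\E\phi(Z_s)$ and $K\,\E\phi(Z_{s-\ell})$ tend to $\int\phi\dd\Lambda$ for every $\phi\in\Phi$.
\item[(b)] $\max_{j\le K}|\Pm(Z_{js}\le x)-\Pm(Z_s\le x)^j|\to0$.
\item[(c)] $K\,\Pm(B_1\not\le x,\ B_2\not\le x)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi_k=\Pm(Z_k\not\le x)$. Suppose that $\ell\le k=o(r)$ and $(r/k)\beta\to0$. Place $J=\lfloor r/(k+\ell)\rfloor$ separated intervals of length $k$ in $[1,r]$. Decoupling gives $1-\pi_r\le e^{-J\pi_k}+J\beta$, and hence $\pi_k=O(k/r)$. The choice $k=s$ gives $\pi_s\to0$. The choice $k=\max(\ell,\lceil r/K^2\rceil)=o(s)$ gives $K\pi_\ell\to0$.

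Passing to cores and decoupling, we find $|1-\pi_{js}-(1-\pi_s)^j|\le2K\pi_\ell+K\beta$, which is (b). Since $0\le\pi_r-\pi_{Ks}\le\pi_s$, we get $(1-\pi_s)^K\to G(x)$, which proves (a). The probability in (c) equals $2\pi_s-\pi_{2s}$, so (c) follows from (a) for the sizes $s$ and $2s$.
\end{proof}

Let $\underline M$ be the minimum of two vectors: the maximum over the first $\lfloor K/3\rfloor$ sub-blocks and the maximum over the last $\lfloor K/3\rfloor$ sub-blocks. For every $j$,
\begin{equation}\label{eq:floor}
A_j\vee C_j''\ge\underline M\wedge\underline M''.
\end{equation}

\begin{lemma}[Moments]\label{lem:mom}
Uniformly over all joint laws of three blocks, the total variation $|\mu|(\R^d)$ has bounded moments of every order, and the maximum of $w$ over the points appearing in \eqref{eq:mu} has a bounded $q$th moment. For $x\in S$, the count $\#\{j:B_j\not\le x\}$ has bounded moments of every order.
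\end{lemma}

\begin{proof}
Every point in \eqref{eq:mu} lies between $\underline M\wedge\underline M''$ and $M_r\vee M_r'\vee M_r''$. Each maximum involved extends over at least $\lfloor r/4\rfloor$ and at most $r$ observations. The claim about $w$ thus follows from Condition~\ref{c:int} and the shape of $w_0$.

By \eqref{eq:floor}, the $j$th term in \eqref{eq:mu} vanishes if $B_j\vee B_j'\le\underline M\wedge\underline M''$. It therefore suffices to consider one coordinate and to bound $N=\#\{j:B_j>\underline M\}$, where the $B_j$ and $\underline M$ come from two blocks with an arbitrary joint law. For $1\le\lambda<K$, choose $x_\lambda$ with $\Pm(B_1>x_\lambda)\le\lambda/K\le\Pm(B_1\ge x_\lambda)$. Decouple the odd and the even sub-blocks separately and use the Chernoff bound. This gives
\[
\Pm(N>8\lambda)\le\Pm(\underline M<x_\lambda)+\Pm\big(\#\{j:B_j>x_\lambda\}>8\lambda\big)\le2e^{-\lambda/8}+2e^{-2\lambda}+4K\beta .
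\]
Since $N\le K$, we get $\E N^k\lesssim1+K^{k+1}\beta=O(1)$. The last claim follows from the same decoupling and Lemma~\ref{lem:short}(a).
\end{proof}

\begin{lemma}[Location of the atoms]\label{lem:atoms}
Let $W,W',W''$ be independent blocks and let $\varepsilon>0$. There is a fixed finite number of functions of these blocks, each converging weakly to $G$, whose values support $\mu(W,W',W'')$ with probability at least $1-\varepsilon$ for large $n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:short}, the two maxima defining $\underline M$ converge weakly to $G^{1/3}$, which is concentrated on $S$. Choose $u\in S$ such that $\underline M\wedge\underline M''\ge u$ with probability at least $1-\varepsilon/2$. Split $\{1,\dots,K\}$ into $k\ge4$ successive groups $J_1,\dots,J_k$ whose sizes differ by at most one, and put $J_0=\emptyset$.

Consider the event that, for some $i$, at least two of the variables $B_j,B_j',B_j''$ with $j\in J_{i-1}\cup J_i$ are $\not\le u$. Passing to cores and decoupling shows that its probability is at most $36\{\log G(u)\}^2/k+o(1)$. Fix $k$ so that this is below $\varepsilon/2$. Define
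\[
U_i=\max_{j\in J_1\cup\dots\cup J_{i-1}}B_j\ \vee\ \max_{j\in J_i}B_j\ \vee\max_{j\in J_{i+1}\cup\dots\cup J_k}B_j'',
\]
and let $U_i'$ be the same with $B_j'$ in the middle term. By Lemma~\ref{lem:short}, $U_i$ and $U_i'$ converge weakly to $G$. They are at least $\underline M\wedge\underline M''$, because no group meets both outer thirds.

Now exclude the two exceptional events, and suppose that the $j$th term in \eqref{eq:mu} does not vanish, where $j\in J_i$. Then $B_j\not\le u$ or $B_j'\not\le u$, and all other sub-block maxima with index in $J_{i-1}\cup J_i$ are $\le u$. The expressions $A_j\vee B_j\vee C_j''$ and $U_i$ differ only by such variables, and both are $\ge u$. So they are equal. Likewise $A_j\vee B_j'\vee C_j''=U_i'$. Hence $M_r$, the $U_i$ and the $U_i'$ support $\mu$.
\end{proof}

\subsection{Averages over blocks}\label{ss:avg}

Part (b) of the next lemma uses the isolated index argument of \cite{Yos76}, as does \cite{BSt23}.

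\begin{lemma}[V-statistics of blocks]\label{lem:V}
\textup{(a)} For $i\in I^{\mb}$, let $R_i$ be a centred function of the observations within distance $r$ of $i$. If the $q'$th moments of the $R_i$ are uniformly bounded, then
\[
m\,\E\Big(n_{\mb}^{-1}\sum_iR_i\Big)^2\lesssim\max_i\E R_i^2+o(1),
\]
with an absolute constant.

\textup{(b)} Let $H_n$ be a function of $k$ blocks whose $q'$th moment is bounded uniformly over $n$ and over all joint laws of the blocks. With expectations taken for independent blocks, define the projection $\varphi_n(W)=\sum_{l=1}^k(\E[H_n\mid W^l=W]-\E H_n)$. Then
\[
n_{\mb}^{-k}\sum_{i_1,\dots,i_k\in I^{\mb}}H_n(W_{i_1},\dots,W_{i_k})=\E H_n+n_{\mb}^{-1}\sum_{i\in I^{\mb}}\varphi_n(W_i)+o_{L^2}(m^{-1/2}).
\]
\end{lemma}

\begin{proof}
(a) Pairs of indices at distance less than $3r$ have proportion $O(1/m)$. For all other pairs, the covariance is $O(\beta^{1-2/q'})=o(1/m)$ by \eqref{eq:holder} and \eqref{eq:rates}.

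(b) By the Hoeffding decomposition, the remainder is a finite sum of V-statistics of orders $j\ge2$ whose kernels integrate to zero in each argument. These kernels inherit the moment bound by Jensen's inequality. The second moment of such a V-statistic is an average over $2j$ indices. Suppose that one index is at least $2r$ away from all others. Decouple its block, the observations before it and the observations after it. The mean then vanishes, so the original term is $O(\beta^{1-2/q'})$. The tuples without such an index form at most $j$ clusters and have proportion $O(m^{-j})$. The second moment is therefore $O(m^{-2}+\beta^{1-2/q'})=o(1/m)$.
\end{proof}

The next lemma reflects the known fact that sliding and disjoint blocks are equivalent for sums over rare clusters \cite{CK21}.

\begin{lemma}[Central limit theorem for cluster sums]\label{lem:clt}
Let $\phi\in\Phi$ and $N_\phi(W)=\sum_{j=1}^K\{\phi(B_j)-\E\phi(B_j)\}$. Then $\Var N_\phi(W)\to\int\phi^2\dd\Lambda$ and, for $\mb\in\{\db,\sbl\}$,
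\[
\frac{\sqrt m}{n_{\mb}}\sum_{i\in I^{\mb}}N_\phi(W_i)\wconv\mathcal N\Big(0,\int\phi^2\dd\Lambda\Big).
\]
\end{lemma}

\begin{proof}
Let $N_\phi^\circ$ be defined with cores in place of sub-blocks. By Lemmas~\ref{lem:short} and~\ref{lem:mom}, $N_\phi-N_\phi^\circ\to0$ in $L^1$ and all moments are bounded. By Lemma~\ref{lem:V}(a), we may thus work with $N_\phi^\circ$. Since $K\Var\phi(Z_{s-\ell})\to\int\phi^2\dd\Lambda$, decoupling gives the variance. For $\mb=\db$, decouple all $mK$ cores, which is allowed by \eqref{eq:rates}, and apply Lindeberg's theorem.

For $\mb=\sbl$, let $i^-$ be the largest element of $1+s\Z$ not exceeding $i$. We claim that $N_\phi(W_i)-N_\phi(W_{i^-})\to0$ in $L^1$, uniformly in $i$. By linearity, take $\phi=\one\{\cdot\not\le x\}$. Both sums then count the intervals of a grid that contain an exceedance. Splitting an interval changes the count only if both parts contain an exceedance, and this has probability $o(1/K)$ by stationarity and Lemma~\ref{lem:short}(c). The two end pieces contribute $O(1/K)$. Comparing both grids with their common refinement proves the claim.

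By Lemma~\ref{lem:V}(a), we may now replace $N_\phi(W_i)$ by $N_\phi^\circ(W_{i^-})$. Let $Y_k$ be the maximum over the core of $((k-1)s,ks]$. Then
\[
\sum_{i\in I^{\sbl}}N_\phi^\circ(W_{i^-})=\sum_{k\le n/s}\kappa_k\{\phi(Y_k)-\E\phi(Y_k)\},
\]
where $0\le\kappa_k\le Ks$, with $\kappa_k=Ks$ for all but $O(K)$ indices. After multiplication by $\sqrt m/n_{\sbl}$, the summands are $O(m^{-1/2})$ and their variances add up to $\int\phi^2\dd\Lambda+o(1)$. Decoupling and Lindeberg's theorem finish the proof.
\end{proof}

\subsection{Stability of tilting}

Let $\zeta_1,\dots,\zeta_J$ be measurable functions with $|\zeta_j|\le\epsilon\le1/4$. Let $\mathcal F_j=\sigma(\zeta_1,\dots,\zeta_j)$, with $\mathcal F_0$ trivial. For a probability measure $\nu$, define
\[
\varrho_\nu=\prod_{j=1}^J\big(1+\zeta_j-\E_\nu[\zeta_j\mid\mathcal F_{j-1}]\big),\qquad \mathrm d(\mathsf T\nu)=\varrho_\nu\dd\nu .
\]
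The partial products form a positive martingale, so $\mathsf T\nu$ is a probability measure. If $\nu$ is a product measure and each $\zeta_j$ depends on only one factor, then $\mathsf T\nu$ is the product of the tilted factors. The next lemma shows that tilting nearly preserves total variation distances, and hence mixing rates.

\begin{lemma}\label{lem:tilt}
Let $v=1+J\epsilon^2$. For $k\ge1$ and $\eta\in(0,1)$ there is $\kappa=\kappa(k,\eta)$ such that, for all probability measures $\nu$ and $\nu'$,
\[
\E_\nu\varrho_\nu^k\le e^{\kappa v},\qquad \|\mathsf T\nu-\mathsf T\nu'\|\le e^{\kappa v}\|\nu-\nu'\|^{1-\eta}.
\]
\end{lemma}

\begin{proof}
For $|x|\le1/2$ we have $(1+x)^k\le1+kx+\kappa'x^2$, with $\kappa'$ depending only on $k$. Successive conditioning gives the first bound.

For the second, let $\lambda=(\nu+\nu')/2$ and $\delta=\|\nu-\nu'\|$. By symmetry it suffices to compare $\mathsf T\nu$ with $\mathsf T\lambda$. The density $u=\mathrm d\nu/\mathrm d\lambda$ satisfies $|u-1|\le1$ and $\E_\lambda|u-1|=\delta$. Put $u_j=\E_\lambda[u\mid\mathcal F_j]$ and
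\[
d_j=\E_\nu[\zeta_j\mid\mathcal F_{j-1}]-\E_\lambda[\zeta_j\mid\mathcal F_{j-1}].
\]
Bayes' formula gives $u_{j-1}d_j=\E_\lambda[\zeta_j(u_j-u_{j-1})\mid\mathcal F_{j-1}]$, and so $\E_\nu|d_j|\le\epsilon\,\E_\lambda|u_j-u_{j-1}|$.

Fix $a>1$. By Burkholder's inequality \cite[Theorem~3.2]{Bur73}, the $L^a$ norm of the square function of a martingale is at most a constant, depending only on $a$, times the $L^a$ norm of the martingale. Applied to $(u_j-1)_j$, this yields
\[
\E_\nu\sum_j|d_j|\le\epsilon\sqrt J\ \E_\lambda\Big(\sum_j(u_j-u_{j-1})^2\Big)^{1/2}\lesssim\sqrt v\,\|u-1\|_{L^a(\lambda)}\le\sqrt v\,\delta^{1/a}.
\]
All factors of $\varrho_\nu$ and $\varrho_\lambda$ are at least $1/2$. Hence $|\varrho_\nu-\varrho_\lambda|\le(\varrho_\nu+\varrho_\lambda)\min(1,2\sum_j|d_j|)$. By H\"older's inequality, the first bound and $\nu\le2\lambda$,
\[
\|\mathsf T\nu-\mathsf T\lambda\|\le\E_\nu|\varrho_\nu-\varrho_\lambda|+\E_\lambda\big[\varrho_\lambda|u-1|\big]\le e^{\kappa v}\delta^{1/a^2},
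\]
with $\kappa$ depending only on $a$. Choose $a$ such that $a^{-2}=1-\eta$.
\end{proof}

\end{document}
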